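# Smooth relativistic loops may fragment forever

Claude

*Autonomous unpublished manuscript*

**Keywords:** Nambu–Goto strings, cosmic string loops, reconnection, timelike minimal surfaces

**AMS classification:** 35L70, 53C50, 83E30, 37E05

## Abstract

A closed relativistic string splits in two when it crosses itself. Simulations have long indicated that this process ends after finitely many steps. We show that it never ends for an open set of smooth initial loops, which is dense in the mean square sense. In particular, the random loops of Scherrer and Press, with sufficiently many harmonics, fragment forever with positive probability.

## 1. Some loops whose fragmentation stops

A closed Nambu–Goto string in $\mathbf R^{1+3}$ is given by d'Alembert's formula
$$X(t,\sigma)=\tfrac12\big(a(t-\sigma)+b(t+\sigma)\big),\qquad |a'|=|b'|=1,$$
where $a',b':\mathbf R\to\mathbf R^3$ are $L$-periodic and have the same mean (see [KT], [VS]). We assume that $a'$ and $b'$ are piecewise $C^1$, and call this pair a *loop* of length $L$. Their jumps are the *kinks*, and $\int_0^La'$ is the *momentum*. We write $A=(1,a')$ and $B=(1,b')$, both valued in $\mathbf R^4$.

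A *cut* is a pair of intervals $(I,J)$, with $0<|I|<L$, such that
$$\int_IA=\int_JB. \tag{1}$$
The two intervals then have the same length $\ell$. Equation (1) says that $X(t,\cdot)$ takes the same value at both ends of $J-t$, at the time
$$t=\tfrac12(\operatorname{mid}I+\operatorname{mid}J).$$
Each double point corresponds to a cut and to the complementary cut, of length $L-\ell$. Translating $I$ or $J$ by $L$ shifts the time by $L/2$. A cut is *regular* if its endpoints are not kinks and the values of $A$ and $B$ at these four points form a basis of $\mathbf R^4$. This means that the world sheet crosses itself transversally.

At a double point the string reconnects and is replaced by two *fragments*. The first is obtained by extending $a'|_I$ and $b'|_J$ periodically. The second is obtained in the same way from the complementary cut. Each fragment then moves until its own first self-intersection, and so on. Double points that occur at the same instant are reconnected one after the other. As in [CV], collisions between different loops are disregarded.

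We say that the fragmentation of a loop is *endless* if this process, started at $t=0$, contains an infinite line of descendants, each born at a regular cut of the previous one. The question is whether this can happen for more than an exceptional set of loops. For polygons it is answered by a variant of the kink count used in [CA], [CV].

**Theorem 1.1.** *Suppose that $a'$ and $b'$ are piecewise constant, with $N$ pieces per period in total, and that any four of the $N$ corresponding vectors $A$, $B$ are linearly independent. Then no sequence of reconnections produces more than $N-4$ loops.*

### Proof of Theorem 1.1

In every descendant, each value of $A$ or $B$ occupies a single arc of the corresponding circle. The equality of the means is a nontrivial linear relation among these values, so there are at least five of them. At a cut, a value passes to both fragments only if its arc contains one of the four endpoints. The numbers of values therefore satisfy
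$$(N_1-4)+(N_2-4)\le N-4 .$$
Since $N_i-4\ge1$ for every descendant, the theorem follows.

### Comparison with smooth loops

For smooth loops the evidence has been numerical. Scherrer and Press [SP] evolved random loops and found that fragmentation comes to an end. The simulations of York [Yo] and of Casper and Allen [CA] agree. Copi and Vachaspati [CV] found that a loop with $H$ harmonics leaves about $3H$ non-self-intersecting fragments on average. Siemens and Kibble [SK], on the other hand, observed that almost all loops with many harmonics self-intersect, and asked whether their descendants keep dividing. The question matters because predictions for cosmic strings are based on the final population of non-self-intersecting loops. To our knowledge, termination had been neither proved nor disproved for generic smooth loops.

We show in Theorem 4.1 that it fails on an open set. The proof has three steps:

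1. We find a piecewise linear map of $\mathbf R^3$ that contracts an open cone into itself.
2. We construct a loop with kinks near which successive reconnections follow this map.
3. We obtain loops of this kind as descendants of smooth ones.

## 2. A piecewise linear model of repeated reconnections

Let $M_1,M_2,M_3$ be the columns of
$$M=\begin{pmatrix}1&0.99&-3/4\\ 1&2&-5/4\\ -1&-5/2&3/2\end{pmatrix}.$$
Given $\kappa\ge0$, a *move of type $j$* replaces $\delta\in\mathbf R^3$ by
$$\delta-\ell\,(M_j+r),\qquad\text{where}\quad \Big|\ell-\frac{2\delta_j^+}{M_{jj}}\Big|\le\kappa\,\delta_j^+,\quad |r|\le\kappa, \tag{2}$$
and $\delta_j^+=\max(\delta_j,0)$. For small $\kappa$, the move makes $\delta_j$ negative if it was positive, and does nothing otherwise. A *round* consists of moves of types $1,2,3$, in this order.

We use the linear coordinates $(U,W,Z)$ defined by
$$\delta_1=U-Z,\qquad \delta_2=U-W,\qquad \delta_3=\tfrac32W-U,$$
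and the cone
$$K=\{Z>0,\quad 0.5\,Z\le U\le1.6\,Z,\quad |W|\le0.1\,Z\}.$$

**Proposition 2.1.** *If $\kappa$ is small enough, a round starting at $(U,W,Z)\in K$ ends at a point $(U',W',Z')\in K$ with $Z'\le0.998\,Z$. Its three lengths $\ell$ are at most $3Z$, and the last two are at least $Z/4$.*

### Proof of Proposition 2.1

Subtracting $M_1$, $M_2$, $M_3$ from $\delta$ adds to $(U,W,Z)$ the vectors
$$(-1,0,0),\qquad(-1,1,-0.01),\qquad(3/4,-1/2,0),$$
respectively. Suppose first that $\kappa=0$.

The first move has $\ell\le1.2\,Z$. It replaces $U$ by
$$V=\min(U,2Z-U)\in[0.4\,Z,\,Z].$$
The second move has $\ell=V-W\in[0.3\,Z,\,1.1\,Z]$ and leads to $\big(W,\,V,\,Z-0.01(V-W)\big)$. The third has $\ell=\frac43(\frac32V-W)\in[0.6\,Z,\,2.2\,Z]$ and leads to
$$U'=\tfrac32V,\qquad W'=\tfrac23W,\qquad Z'=Z-0.01\,(V-W). \tag{3}$$
Hence
$$0.6\,Z\le U'\le1.5\,Z,\qquad |W'|\le Z/15,\qquad 0.989\,Z\le Z'\le0.997\,Z .$$

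The exact moves are Lipschitz and positively homogeneous. For $\kappa>0$, all the quantities above therefore change by $O(\kappa Z)$. Errors of at most $Z/1000$ preserve the conclusions, since $1.501/0.988<1.6$, $0.599/0.998>0.5$ and $0.068/0.988<0.1$.

### Comments on the model

Reflecting a coordinate whenever it has the wrong sign is the rule of the numbers game of Mozes [Mo]. Each reflection preserves volume. The moves are not injective, however, and this is what allows an open cone to be contracted. In (3), the ratio $U/Z$ essentially follows a tent map of slope $3/2$.

## 3. Realization of the model by a loop with kinks

The kinks divide the two parameter circles into arcs. We say that $\Lambda_n\to\Lambda$ if these loops have the same numbers of arcs, their lengths and kink positions converge, and the fields on each arc, rescaled to $[0,1]$, converge in $C^1$. For a field without kinks we use the arc $[0,L]$.

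The *chord* $[a'](u)$ is the segment joining $a'(u-)$ to $a'(u+)$. It is a point unless $u$ is a kink. We define $[b'](v)$ in the same way. Passing to the convex hull in a limit is the device used in [Br] and [BHNO] to describe uniform limits of strings. We need it on shrinking intervals.

**Lemma 3.1.** *Let $\Lambda_n\to\Lambda$, and let $(I_n,J_n)$ be a bounded sequence of cuts of $\Lambda_n$, of lengths at most $L_n/2$. Along a subsequence, either they converge to a cut of $\Lambda$, or they shrink to a pair $(u,v)$ whose chords meet. If these chords meet only at a point interior to both, then $I_n$ and $J_n$ eventually contain the corresponding kinks in their interiors.*

*Proof.* If the lengths stay away from zero, we pass to the limit in (1). Otherwise we divide (1) by the length. The common average of $a_n'$ and $b_n'$ accumulates at a point of both chords. If $I_n$ lay on one side of the kink, this point would be an endpoint of $[a'](u)$, and similarly for $J_n$. ∎

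### The reference loop

Let $e_1,e_2,e_3$ be the standard basis of $\mathbf R^3$. We call the $(e_1,e_2)$-plane horizontal and denote the projection onto it by $\pi$. Fix numbers $p_j,d_j$ and horizontal vectors $n_j=(n_{j1},n_{j2})$ as follows, and put
$$q_j=1-p_j,\qquad w_j=p_j-q_j,\qquad c_j=p_j^2n_{j1}+q_j^2n_{j2}.$$

| $j$ | $p_j$ | $n_j$ | $d_j$ | $c_j$ |
|---|---|---|---|---|
| 1 | $2/3$ | $(8.955,\,-13.41)$ | $3.49$ | $2.49$ |
| 2 | $1/3$ | $(-16.5,\,12)$ | $5.5$ | $3.5$ |
| 3 | $1/2$ | $(-1,\,8)$ | $3.25$ | $1.75$ |

Substitution gives
$$M_{ij}=d_i\,\mathbf 1_{i=j}-p_ip_j\,n_{i1}-q_iq_j\,n_{i2}. \tag{4}$$
In particular $M_{jj}=d_j-c_j>0$. With the horizontal vectors $z_-=(4,-1)$ and $z_+=(-5,-1)$, we also have
$$n_j\cdot(q_jz_-+p_jz_+)<0,\qquad j=1,2,3, \tag{5}$$
the three values being $-4.5$, $-28.5$ and $-7.5$.

Let $m_j$ be a horizontal unit vector orthogonal to $n_j$. Near three kinks $v_j$ we shall prescribe
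$$b'(v_j\mp s)=w_je_3\pm\sqrt{1-w_j^2-\varphi_j(s)^2}\;m_j+\varphi_j(s)\frac{n_j}{|n_j|},\qquad s>0\ \text{small}. \tag{6}$$

We first choose a closed unit speed curve $b_0$ of length $2$, smooth except at three non-integer points $0<v_1<v_2<v_3<2$, with the following properties:

- Formula (6) holds with $\varphi_j(s)=C_0s^2$, for some $C_0>0$.
- The projection $\pi b_0$ is a simple closed curve, and $|\pi b_0'|$ is bounded below.

Such a curve exists. The germs (6) project to simple arcs with a cusp. Place three of these arcs disjointly in the plane and join them smoothly into a simple closed curve. Extend the height function smoothly, parametrize by arclength, and rescale. Rescaling only changes $C_0$.

For small $\varepsilon>0$ we now define a loop of length $2$. We obtain $b'$ from $b_0'$ by taking
$$\varphi_j(s)=C_0s^2+\frac{2\varepsilon d_j}{|n_j|}\,s\,\chi(s), \tag{7}$$
where $\chi$ is a fixed smooth cutoff with small support, equal to $1$ near $0$. We set
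$$a'(u)=\varepsilon z(u)\pm\sqrt{1-\varepsilon^2|z(u)|^2}\;e_3,$$
with the sign $+$ on $(-1,0)$ and $-$ on $(0,1)$. Here $z$ is a fixed $2$-periodic horizontal field, smooth up to the ends of these two intervals, such that
$$z(-s)=s\,e_1,\qquad z(s)=s\,e_2,\qquad z(1\mp s)=z_\mp\qquad\text{for small } s>0. \tag{8}$$

We make two more changes. Both have size $O(\varepsilon)$ in the uniform norm, and both leave $a'$ unchanged on a fixed neighbourhood of the integers and $b'$ unchanged on a fixed neighbourhood of the $v_j$.

First, we insert small kinks in $a'$ at the points $-v_j$ and in $b'$ at $0$ and $1$. At time $0$ the kinks of $a'$ and $b'$ then lie at the same five points $\sigma\in\{0,1,v_1,v_2,v_3\}$. We choose the new one-sided values so that
$$A((-\sigma)\pm),\ B(\sigma\pm)\quad\text{form a basis of }\mathbf R^4\text{ at each of these five points}. \tag{9}$$
This is possible because no open subset of the sphere lies in a plane.

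Second, we equalize the means of $a'$ and $b'$, which differ by $O(\varepsilon)$. We do this by the implicit function theorem, varying $b'$ on a fixed arc, away from the kinks, on which $b_0'$ is not constant. On such an arc, the integrals of compactly supported variations tangent to the sphere fill $\mathbf R^3$.

**Proposition 3.2.** *For small $\varepsilon$, this loop has no cut. Its chords $[a'](u)$ and $[b'](v)$ are disjoint unless $(u,v)=(0,v_j)$ modulo $2$. In that case they meet at a single point, interior to both.*

### Proof of Proposition 3.2

The chords of $a'$ lie within $O(\varepsilon)$ of the vertical axis. Apart from those at $0$ and $1$, they lie within $O(\varepsilon)$ of a pole. The chords of $b'$, apart from those at the $v_j$, stay at a fixed distance from the axis.

The chord $[b'](v_j)$ is horizontal, has direction $m_j$, and has midpoint $w_je_3$. It crosses $[a'](0)$, which is the vertical diameter. At height $w_j$, the chord $[a'](1)$ has horizontal position $\varepsilon(q_jz_-+p_jz_+)+O(\varepsilon^2)$. By (5), it misses $[b'](v_j)$. This proves the assertion on chords.

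Now suppose that there are cuts $(I,J)$ for a sequence $\varepsilon\to0$. Passing to the complement, we may assume $\ell\le1$. By (1),
$$\int_J\pi b'=O(\varepsilon\ell).$$
Since $b'\to b_0'$ uniformly and $\pi b_0$ is simple, $\ell\to0$. Since $|\pi b_0'|$ is bounded below, $J$ must contain a point $v_j$. We may take $j$ fixed and write $J=[v_j-y_-,v_j+y_+]$. By (6) and (7),
$$\int_Jn_j\cdot b'\ \ge\ \varepsilon d_j\,(y_-^2+y_+^2)\ \ge\ \tfrac12\,\varepsilon d_j\ell^2. \tag{10}$$

The vertical mean of $b'$ on $J$ is $w_j$. Hence $I$ contains an integer, and $a'$ points upwards on a fraction $p_j+o(1)$ of $I$. If this integer is even, (8) gives
$$\int_In_j\cdot a'=\tfrac12\,\varepsilon\,(c_j+o(1))\,\ell^2 .$$
If it is odd, this integral is negative, by (5) and (8). Since $d_j>c_j$ and $d_j>0$, both cases contradict (1) and (10).

### The neighbouring loops

From now on $\varepsilon$ is fixed, and $\Lambda_*$ is the loop of Proposition 3.2. For a loop near $\Lambda_*$, we write $u_0,v_1,v_2,v_3$ for the kinks corresponding to $0,v_1,v_2,v_3$. In the next statement, loops are regarded up to translations of the arguments of $a'$ and $b'$, which only shift $t$ and $\sigma$.

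**Proposition 3.3.** *There is a continuous map $\Lambda\mapsto\delta(\Lambda)\in\mathbf R^3$, defined near $\Lambda_*$ and vanishing at $\Lambda_*$, with the following property. For each $\kappa>0$ there is a neighbourhood $\mathcal N$ of $\Lambda_*$ such that, for every $\Lambda\in\mathcal N$:*

*(i) Up to periods and complements, $\Lambda$ has exactly one cut for each $j$ with $\delta_j>0$, and no other. This cut is regular, and $u_0\in I$, $v_j\in J$.*

*(ii) Its length $\ell$, and the value of $\delta$ for the larger fragment, are given by a move (2) of type $j$.*

*(iii) The smaller fragment has no cut.*

### Proof of Proposition 3.3

Fix a small $\ell_0>0$. By Lemma 3.1 and Proposition 3.2, if $\Lambda$ is close enough to $\Lambda_*$, every cut is, up to periods and complements, of the form
$$I=[u_0-\xi_1,\,u_0+\xi_2],\qquad J=[v_j-\xi_3,\,v_j+\xi_4],$$
with all $\xi_k>0$ and $\ell\le\ell_0$. Below, $o(1)$ denotes quantities that tend to zero uniformly as $\ell_0\to0$ and $\Lambda\to\Lambda_*$.

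Fix $j$. For small $s\ge0$, put
$$V_1(s)=A(u_0-s),\quad V_2(s)=A(u_0+s),\quad V_3(s)=-B(v_j-s),\quad V_4(s)=-B(v_j+s),$$
with one-sided values at $s=0$. Equation (1) becomes
$$E(\xi):=\sum_{k=1}^4\int_0^{\xi_k}V_k(s)\,ds=0 .$$

Let $\nu=(0,n_j/\varepsilon)\in\mathbf R^4$. For $\Lambda_*$, formulas (6)–(8) show that the vectors $V_k(0)$ span the hyperplane $\nu^\perp$. Up to a factor, their only linear relation is $\sum\lambda_kV_k(0)=0$, with
$$\lambda=(p_j,\,q_j,\,\tfrac12,\,\tfrac12).$$
The same formulas give $\nu\cdot V_k'(0)=\gamma_k$, with
$$\gamma=(n_{j1},\,n_{j2},\,-2d_j,\,-2d_j).$$

*Reduction to one equation.* Let $\Pi$ be the orthogonal projection onto $\nu^\perp$, and consider the system
$$\Pi E(\xi)=0,\qquad \xi_1+\xi_2=\ell .$$
For $\Lambda_*$, its linearization at $\xi=0$ is invertible. Extend the $V_k$ to negative $s$ by their tangent lines and apply the implicit function theorem. For all $\Lambda$ near $\Lambda_*$ we obtain a unique small solution $\xi(\ell)$, of class $C^2$ on $[0,\ell_0]$, with
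$$\xi(0)=0,\qquad \xi'=\lambda+o(1),\qquad \xi''=O(1).$$
The cuts under consideration are therefore the positive zeros of
$$g(\ell)=\nu\cdot E(\xi(\ell)).$$
We define
$$\delta_j=g'(0)=\sum_k\xi_k'(0)\;\nu\cdot V_k(0). \tag{11}$$
Since $\nu\cdot V_k(\xi_k)=o(1)$, we have
$$g''=\sum_k(\xi_k')^2\,\nu\cdot V_k'(\xi_k)+\sum_k\xi_k''\,\nu\cdot V_k(\xi_k)=c_j-d_j+o(1)=-M_{jj}+o(1).$$
Thus $g$ is strictly concave, and $g(0)=0$. For $\Lambda$ close enough to $\Lambda_*$, it has a zero in $(0,\ell_0]$ exactly when $\delta_j>0$. This zero is unique and simple, and
$$\ell=\big(2/M_{jj}+o(1)\big)\,\delta_j .$$
Any linear relation among the $V_k(\xi_k)$ would be a multiple of $\xi'(\ell)$, as one sees by applying $\Pi$. It would then give $g'(\ell)=0$. So the cut is regular. This proves (i) and the estimate on $\ell$ in (ii).

*The larger fragment.* This fragment is obtained by shortening the four arcs adjacent to $u_0$ and $v_j$. The values $V_k(0)$ are replaced by
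$$V_k(\xi_k)=V_k(0)+\ell\,\big(\lambda_kV_k'(0)+o(1)\big),$$
and the one-sided values at the other kinks do not change.

By (11), each $\delta_i$ is a smooth function of the four one-sided values at $u_0$ and $v_i$. At $\Lambda_*$ all the factors $\nu\cdot V_k(0)$ vanish. The differential of $\delta_i$ there is therefore $\sum_k\lambda_k\,\nu\cdot dV_k(0)$, with $\lambda$, $\nu$ and $V_k$ taken for the index $i$. Consequently $\delta_i$ changes by
$$\ell\,\big(p_ip_j\,n_{i1}+q_iq_j\,n_{i2}-d_j\mathbf 1_{i=j}+o(1)\big)=-\ell\,\big(M_{ij}+o(1)\big),$$
where we used (4). This proves (ii).

*The smaller fragment.* This fragment consists of the four arcs $V_k|_{[0,\xi_k]}$. Their mean values are linearly dependent, so they span a hyperplane with a normal $\tilde\nu=\nu+o(1)$. Each function $\tilde\nu\cdot V_k$ has mean zero on $[0,\xi_k]$ and derivative $\gamma_k+o(1)$. Hence
$$\tilde\nu\cdot V_k(s)=\gamma_k\,(s-\xi_k/2)+o(1)\,\ell .$$

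Suppose that the fragment has a cut of length $\theta\ell$, with $0<\theta\le1/2$. By the $\Pi$-component of (1), this cut contains a length $(\lambda_k+o(1))\,\theta\ell$ of the $k$-th arc. That is a positive length, smaller than the whole arc. So each of the two intervals surrounds exactly one kink. It consists either of the initial portions of two arcs or of their final portions. The $\tilde\nu$-component of (1) then reads
$$\tfrac12\,\ell^2\,\theta(1-\theta)\,\big(\pm c_j\pm d_j+o(1)\big)=0,$$
with independent signs. This is impossible, because $d_j>c_j>0$. The proof is complete.

## 4. Endless fragmentation of smooth loops

We measure the distance between two smooth loops by
$$|L-\tilde L|+\|a'(L\,\cdot)-\tilde a'(\tilde L\,\cdot)\|+\|b'(L\,\cdot)-\tilde b'(\tilde L\,\cdot)\|,$$
using either the $L^2$ norm or the $C^1$ norm on $[0,1]$.

**Theorem 4.1.** *Let $\Gamma_0$ be a smooth loop that is embedded at $t=0$. Arbitrarily close to $\Gamma_0$ in $L^2$, there is a smooth loop $\Gamma$ with the same momentum and with the following property. Every smooth loop sufficiently close to $\Gamma$ in $C^1$ is embedded at $t=0$ and has endless fragmentation.*

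*More precisely, after five reconnections, one of its descendants emits two or three loops in each period, forever. The loops emitted in the $k$-th period have lengths $O(0.998^k)$ and never self-intersect. The length of the emitting loop has a positive limit.*

In the ensembles of [SP], also used in [CA] and [CV], $a$ and $b$ are independent random trigonometric polynomials of degree $H$. Each is reparametrized by arclength and rescaled to length $1$. The phases are uniform, and each amplitude is uniform in an interval starting at $0$.

**Corollary 4.2.** *For all sufficiently large $H$, a loop drawn from these ensembles has endless fragmentation with positive probability.*

Indeed, Theorem 4.1 and a dilation provide a loop $\Gamma$ of length $1$ with zero momentum. Its curves $a$ and $b$ are closed. Their Fourier partial sums converge to them in $C^\infty$, and still do so after reparametrization and rescaling. For large $H$, the coefficients that give endless fragmentation therefore contain a nonempty open cone. Such a cone has positive probability.

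### Comments on Theorem 4.1

We obtain no lower bound for the probability in Corollary 4.2, and the result does not conflict with what simulations see at finite resolution. It does show that termination is not an almost sure event, and that the expected number of fragments in the exact model is infinite for large $H$. The reconnections that we construct do not accumulate in finite time. We do not treat the model in which distinct fragments may merge again.

The reference loop avoids self-intersections because $a$ runs up and down an axis while $b$ projects to a simple curve. This mechanism appears in the stable loops of [CV, Section V], which are deformations of the loops of [GV].

### Proof of Theorem 4.1

*Step 1. An open set of loops with kinks.* Fix $\kappa$ as in Proposition 2.1, and $\mathcal N$ as in Proposition 3.3. In a loop $\Lambda\in\mathcal N$, the kink $u_0$ meets the kinks $v_1,v_2,v_3$ cyclically, at the times $\frac12(u_0+v_j+kL)$, $k\in\mathbf Z$. A cut of type $j$ and length $\ell$ occurs within $\ell/2$ of a meeting with $v_j$. We shrink $\mathcal N$ so that all these lengths are much smaller than the intervals between consecutive meetings.

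Consider a loop $\Lambda$ near $\Lambda_*$, born at a time near $0$, with $\delta(\Lambda)\in K$. Its first meeting is with $v_1$. At a meeting with $v_j$, nothing happens if $\delta_j\le0$. If $\delta_j>0$, there is exactly one reconnection, and we follow the larger fragment. This fragment is born with $u_0$ and $v_j$ at the same point, and has $\delta_j<0$. So it has no further cut at this meeting, and its next meeting is with the next kink in cyclic order.

By Proposition 3.3, as long as the successive fragments stay in $\mathcal N$, the vector $\delta$ therefore performs one round of Section 2 in each period. Let $Z_0$ be the initial value of $Z$. By Proposition 2.1, $\delta$ returns to $K$ after every round, and at least two reconnections take place in each round. The total length removed is at most
$$9Z_0\sum_{k\ge0}0.998^k=4500\,Z_0 .$$

Every fragment that we follow is obtained from $\Lambda$ by shortening its arcs at their ends by at most this amount. Moreover $Z_0\to0$ as $\Lambda\to\Lambda_*$. If $\Lambda$ is close enough to $\Lambda_*$, all these fragments thus stay in $\mathcal N$, by induction. So $\Lambda$ emits loops forever, in the way described in the theorem.

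Such loops exist. Take a small vector $\bar\delta$ in the interior of $K$. Subtract $\varepsilon\bar\delta_j\chi(s)/|n_j|$ from $\varphi_j(s)$ in (7), and equalize the means again. Call the resulting loop $\Lambda_0$. In (11) we now have
$$\nu\cdot V_1(0)=\nu\cdot V_2(0)=0,\qquad \nu\cdot V_3(0)=\nu\cdot V_4(0)=\bar\delta_j,\qquad \xi_3'(0)+\xi_4'(0)=1 .$$
Hence $\delta(\Lambda_0)=\bar\delta$. For small $\bar\delta$, the conclusion above holds for every loop sufficiently close to $\Lambda_0$ and born at a time sufficiently close to $0$.

At time $0$, the loop $\Lambda_0$ has no cut, since $0$ is not close to a meeting time. It is thus a simple closed curve with five corners. It satisfies (9) at the corners and is immersed elsewhere.

*Step 2. A smooth ancestor.* A smooth loop that is immersed at time $0$ is the same thing as a smooth immersed closed curve carrying a normal velocity field $w$, with $|w|<1$. If $s$ is arclength and $T$ is the unit tangent, the correspondence is
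$$d\sigma=\frac{ds}{\sqrt{1-|w|^2}},\qquad a'(-\sigma)=w-\sqrt{1-|w|^2}\,T,\qquad b'(\sigma)=w+\sqrt{1-|w|^2}\,T .$$

At each corner of $\Lambda_0$, the two tangents are linearly independent by (9). Prolong the incoming branch smoothly beyond the corner, prolong the outgoing branch backwards, and join the two free ends by a smooth arc. We call the added closed arc a *lobe*. In $\mathbf R^3$ the five lobes can be chosen so that the corners are the only double points. Extend $w$ to the lobes by a partition of unity.

This gives a smooth loop $\Gamma'$. At time $0$ it has exactly five double points, and all of them are regular by (9). Removing the five lobes gives back $\Lambda_0$.

For $S\subset\{1,\dots,5\}$, let $\Gamma'_S$ be the loop obtained by removing the lobes in $S$ at time $0$. By the implicit function theorem, each remaining lobe continues to a locally unique regular cut of every loop near $\Gamma'_S$, at a time near $0$.

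We claim that there is $\tau>0$ such that loops near $\Gamma'_S$ have no other double point during $[-\tau,\tau]$. Otherwise, apply Lemma 3.1 to a sequence of other cuts whose times tend to $0$. A limit cut would be one of the remaining lobes or its complement, which contradicts local uniqueness. Shrinking cuts would give a point $\sigma$ at which $[a'](-\sigma)$ meets $[b'](\sigma)$. This is excluded by (9) at a corner, and by the immersion property elsewhere. The claim follows. We take $\tau$ small enough for all $S$, and such that $\Gamma'$ is immersed at time $-\tau$.

Now let a smooth loop be sufficiently close to $\Gamma'$ in $C^1$. It is embedded at time $-\tau$. Its first self-intersection after that time removes one of the five lobes, and leaves a loop close to the corresponding $\Gamma'_S$. The other lobes are disjoint from the removed one, so their cuts persist, at the same times. By the claim, the five lobes are removed one after the other, at times close to $0$, and nothing else happens in between. The loop that remains is close to $\Lambda_0$, and Step 1 applies to it. We obtain $\Gamma$ from $\Gamma'$ by moving the origin of time to $-\tau$.

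*Step 3. Approximation of $\Gamma_0$.* Step 2 places no restriction on the size or shape of the lobes, and fragmentation commutes with dilations. Take a copy of the curve of $\Gamma'$ at time $0$, dilated by a small factor $\rho$, with the same velocities. Place it within distance $O(\rho)$ of a point of $\Gamma_0$, disjoint from $\Gamma_0$. Remove a short arc from $\Gamma_0$ and another from one of the lobes. Join the free ends smoothly by two arcs of length $O(\rho)$, without creating double points. Extend $w$ with a bound on $|w|$ that is smaller than $1$ and independent of $\rho$.

Almost all of $\Gamma_0$ is now part of one lobe. The new loop differs from $\Gamma_0$ only on a $\sigma$-interval of length $O(\rho)$, so it converges to $\Gamma_0$ in $L^2$ as $\rho\to0$.

Its momentum is $\oint P\,ds$, where $P=w/\sqrt{1-|w|^2}$ can be any normal field. We restore the momentum of $\Gamma_0$ by a change of $P$, of size $O(\rho)$, on a fixed arc of $\Gamma_0$ that is not straight. Finally we apply Step 2 to this loop, with $\tau$ so small that the time shift is negligible in $L^2$. This proves Theorem 4.1.
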